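\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,theorem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\MAP}{\mathbf{Map}}
\newcommand{\Spec}{\mathbf{Spec}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
{\theorembodyfont{\rmfamily} \newtheorem{rmk}[thm]{Remark}}

\begin{document}

\title{\textbf{Shifted Symplectic Mapping Stacks without Descent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main existence theorem of Pantev, To\"en,
Vaqui\'e and Vezzosi: maps from an $\OO$-compact derived stack with an
orientation of degree $d$ to an $n$-shifted symplectic derived stack form an
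$(n-d)$-shifted symplectic derived stack. The argument rests on the universal
property of the cotangent complex and on the Yoneda lemma. It uses no atlases,
smooth descent, functions on linear stacks or graded mixed complexes. It
includes a proof of the comparison between $2$-forms and pairings on the
tangent complex, which is needed to define non-degeneracy.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This note is about the main existence theorem of \cite{ptvv}, an algebraic form
of the AKSZ construction \cite{aksz}. We prove it in the following form. The
definitions are recalled in the text.

\begin{thm}\label{ti}
Let $X$ be an $\OO$-compact derived stack with an $\OO$-orientation of degree
$d$. Let $F$ be a derived stack with a perfect cotangent complex and an
$n$-shifted symplectic structure. Then $\MAP(X,F)$ has a perfect cotangent
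complex and a canonical $(n-d)$-shifted symplectic structure.
\end{thm}

When $F$ and $\MAP(X,F)$ are derived Artin stacks locally of finite
presentation, this is \cite[Theorem 2.5]{ptvv}, and the symplectic structure is
the one constructed there (Remark \ref{rsame}). The Artin hypotheses are
already known to be unnecessary \cite{cs}. Our contribution is the proof.

\bigskip

\begin{center} \textbf{Forms and tangent vectors} \end{center}

The theorem involves two descriptions of a $2$-form on a stack $F$. To speak of
closedness, one regards it as a compatible family of forms on all the affine
derived schemes over $F$. To speak of non-degeneracy, one regards it as a
pairing on $\TT_F$. The hardest ingredient of the original proof is that the
two descriptions agree \cite[Proposition 1.14]{ptvv}.

We show that this agreement is formal. Let $\V$ be the category of points
$x\in F(A)$ equipped with two tangent vectors $v:x^*\LL_F\to M$ and
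$w:x^*\LL_F\to N$, where $M$ and $N$ are connective $A$-modules. The comparison
map factors as
$$
\lim_{x\in F(A)} x^*\LL_F\otimes_A x^*\LL_F \longrightarrow
\lim_{\V}\, M\otimes_A N \longrightarrow
\lim_{x\in F(A)} \LL_A\otimes_A\LL_A .
$$
The first arrow is an equivalence by the Yoneda lemma. The second is an
equivalence because the cotangent complex is left adjoint to the square-zero
extension.

Thus the pairing $\beta$ of a form $\omega$ is characterized by the equation
$\omega(x)=\beta(\tau_x,\tau_x)$, where $\tau_x:x^*\LL_F\to\LL_A$ is the
tautological tangent vector. We define the closed form on $\MAP(X,F)$ point by
point, using a single natural map of complexes. The chain rule then shows that
the expected pairing solves this equation.

\bigskip

\begin{center} \textbf{Related works} \end{center}

In \cite{ptvv} the comparison is proved by induction on the geometric level of
the stack. The inductive step is a smooth descent statement (Lemma 1.15 there),
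deduced from a formula for functions on a shifted tangent stack. Monier
\cite{mo} pointed out that this formula is valid only for graded functions, and
proved the graded version by a second induction, on Tor amplitude, using
cosimplicial resolutions. Proposition \ref{pforms} below replaces this whole
chain of arguments.

The pairing of the transgressed form is identified by inspection in
\cite{ptvv}. A detailed proof of non-degeneracy, for general diagrams of
sources, is due to Calaque, Haugseng and Scheimbauer
\cite[Proposition 3.4.2]{chs}, who also rely on the inductive comparison.
Calaque and Safronov \cite{cs} extend both the comparison and the theorem to
prestacks, in a relative and twisted setting. They work with graded prestacks,
non-quasi-coherent $\OO$-modules and relative graded mixed de Rham algebras,
and refer to \cite{chs} for non-degeneracy. These two papers prove much more
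than Theorem \ref{ti}, and we do not treat their further results.

Several ingredients of our argument are borrowed. The transgressed form and the
concluding duality step come from \cite{ptvv}. The use of forms relative to the
source appears in Ginzburg and Rozenblyum \cite{gr}. Defining the form on
points by means of the derivation $\mathrm{d}\otimes\mathrm{id}$ follows
Pridham's treatment of non-commutative Weil restrictions along Frobenius
algebras \cite[Propositions 1.20 and 1.44]{pr}. The adjunction between
cotangent complexes and square-zero extensions goes back to Quillen (see
\cite[\S 7.3]{ha} and \cite[\S 4.4]{ra}). The delooping in Lemma \ref{lyon} is
standard (compare \cite[\S 1.4.2]{ha}). Viewing forms as functions of
infinitesimal displacements is familiar from synthetic differential geometry
\cite{ko}. We have not found the factorization through $\V$ in the literature.

\bigskip

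\noindent \textbf{Notations and conventions.}
\begin{itemize}

\item The base $k$ is a commutative $\mathbb{Q}$-algebra and
$\otimes=\otimes_k$. Categories are $\infty$-categories, limits and tensor
products are derived, and naturality is meant coherently. Questions of size are
handled with universes, as in \cite{hag}.

\item An \emph{algebra} is a non-positively graded commutative dg-algebra over
$k$. A module is \emph{connective} if it has no cohomology in positive degrees.
For a complex $V$ we write $|V|$ for the space $\Map(k,V)$.

\item A derived stack $F$ is regarded as a functor from algebras to spaces. The
sheaf condition plays no role in the proof. We write $\Pt(F)$ for the category
of pairs $(A,x)$ with $x\in F(A)$, with arrows in the direction of algebra
maps. A quasi-coherent complex $E$ on $F$ has a value $E_x=x^*E$ at each point,
and $C(F,E)=\lim_{\Pt(F)}E_x$.

\item We use two general facts about limits.
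\begin{enumerate}
\item[(L1)] Restricting a diagram along a functor which has a right adjoint
does not change its limit. Indeed, the comma categories in the cofinality
criterion \cite[Theorem 4.1.3.1]{htt}, in its form for limits, have final
objects.
\item[(L2)] A limit over the total category of a cartesian fibration $\pi$ can
be computed first over the fibers and then over the base. This follows from the
pointwise formula for right Kan extensions and from (L1), since the inclusion
of $\pi^{-1}(b)$ in the comma category $b/\pi$ has a right adjoint.
\end{enumerate}
\end{itemize}

\section{Forms and pairings}

This section recalls the definitions of tangent vectors and of forms, and then
proves that a $2$-form is the same thing as an alternating pairing on the
tangent complex.

\subsection{Tangent vectors}

Let $A$ be an algebra and $M$ a connective $A$-module, with trivial square-zero
extension $A\oplus M$. By the universal property of the cotangent complex, an
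algebra map $A'\to A\oplus M$ is a pair $(g,a)$, where $g:A'\to A$ is an
algebra map and $a:\LL_{A'}\to M$ is $A'$-linear. Explicitly,
$(g,a)=(g\oplus a)\circ\delta_{A'}$, where
$\delta_{A'}:A'\to A'\oplus\LL_{A'}$ is given by the identity and the universal
derivation.

A stack $F$ \emph{has a perfect cotangent complex} if there is a perfect
complex $\LL_F$, with dual $\TT_F$, together with equivalences
\begin{equation}\label{etan}
F(A\oplus M)\times_{F(A)}\{x\}\;\simeq\;\Map_A(\LL_x,M)\;\simeq\;
|\TT_x\otimes_A M|
\end{equation}
natural in $(A,x,M)$. Here $\LL_x$ and $\TT_x$ are the values of $\LL_F$ and
$\TT_F$ at $x$. Derived Artin stacks locally of finite presentation have this
property, and (\ref{etan}) is the definition of their cotangent complex
\cite[\S 1.4.1]{hag}. We write $x+v$ for the lift of $x$ given by a
\emph{tangent vector} $v:\LL_x\to M$.

The \emph{tautological vector} $\tau_x:\LL_x\to\LL_A$ is defined by
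$\delta_A(x)=x+\tau_x$. It is the usual map on cotangent complexes induced by
$x:\Spec A\to F$. For $x'\in F(A')$, naturality of (\ref{etan}) gives the
\emph{chain rule}
\begin{equation}\label{echain}
(g,a)(x')\;\simeq\; g(x')+a\circ\tau_{x'} .
\end{equation}
In this formula and below, we identify $A'$-linear maps $\LL_{x'}\to M$ with
$A$-linear maps $\LL_{g(x')}\to M$.

\subsection{$2$-Forms, closed $2$-forms and non-degeneracy}

For a cofibrant algebra $A$ and $m\geq 2$, let $Z_m(A)$ be the total complex of
the piece
$$
\Omega^2_A\longrightarrow\Omega^3_A\longrightarrow\cdots\longrightarrow
\Omega^m_A
$$
of the de Rham complex, with $\Omega^2_A$ unshifted. These complexes form a
tower of functors on the category of algebras, and $Z_2(A)=\wedge^2_A\LL_A$.

\begin{df}\label{dforms}
The spaces of \emph{$2$-forms} and of \emph{closed $2$-forms} of degree $n$ on
$F$ are
$$
\A^2(F,n)=\Nat(F,|Z_2[n]|),\qquad
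\A^{2,cl}(F,n)=\lim_m\,\Nat(F,|Z_m[n]|).
$$
The \emph{underlying form} of a closed form is its component at $m=2$.
\end{df}

This is \cite[Definitions 1.8 and 1.12]{ptvv}, where the product total complex
$\lim_m Z_m(A)$ is denoted by $NC^w(A/k)[-2](2)$.

Suppose that $F$ has a perfect cotangent complex. A point $s$ of
$|C(F,\LL_F\otimes_{\OO}\LL_F)[n]|$ is the same as a pairing
$\beta:\TT_F\otimes_{\OO}\TT_F\to\OO_F[n]$. Its value on vectors
$v:\LL_x\to M$ and $w:\LL_x\to N$ is
$$
\beta_x(v,w):=(v\otimes w)(s_x)\in|M\otimes_AN[n]|.
$$

\begin{prop}\label{pforms}
If $F$ has a perfect cotangent complex, then the maps $\tau_x\otimes\tau_x$
induce an equivalence
$$
\phi:\ C(F,\LL_F\otimes_{\OO}\LL_F)\longrightarrow
\lim_{(A,x)\in\Pt(F)}\LL_A\otimes_A\LL_A .
$$
\end{prop}

\noindent\textbf{Proof.} Let $\V$ be the category of triples $(A,M,N)$, with
$M$ and $N$ connective $A$-modules, equipped with a point of
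$F(A\oplus M\oplus N)$. By (\ref{etan}) for the module $M\oplus N$, this point
has the form $x+v+w$. So an object of $\V$ is a tuple
$$
z=(A,\ x,\ v:\LL_x\to M,\ w:\LL_x\to N).
$$
A morphism $z'\to z$ consists of a morphism $g:(A',x')\to(A,x)$ in $\Pt(F)$, of
$A'$-linear maps $a:M'\to M$ and $b:N'\to N$, and of homotopies $av'\simeq v$
and $bw'\simeq w$. Define functors $\pi,e:\V\to\Pt(F)$ and
$\sigma:\Pt(F)\to\V$ by
$$
\pi(z)=(A,x),\qquad e(z)=(A\oplus M\oplus N,\ x+v+w),\qquad
\sigma(A,x)=(A,x,\tau_x,\tau_x).
$$
The last formula makes sense because $\LL_A$ is connective. The map $\phi$ is
the composite
\begin{equation}\label{efact}
\lim_{\Pt(F)}\LL_x\otimes_A\LL_x\xrightarrow{\ v\otimes w\ }
\lim_{\V}\,M\otimes_AN\xrightarrow{\ \sigma^*\ }
\lim_{\Pt(F)}\LL_A\otimes_A\LL_A .
\end{equation}

The universal derivation, taken in both summands, gives a natural
transformation $\mathrm{id}\to e\sigma$. It exhibits $\sigma$ as left adjoint
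to $e$. Indeed, by (\ref{echain}), a morphism $(A',x')\to e(z)$ consists of
maps $g:A'\to A$, $a:\LL_{A'}\to M$ and $b:\LL_{A'}\to N$, and of a path from
$g(x')+a\tau_{x'}+b\tau_{x'}$ to $x+v+w$. This is exactly a morphism
$\sigma(A',x')\to z$. By (L1), the second arrow of (\ref{efact}) is an
equivalence.

The functor $\pi$ is a cartesian fibration. By the description of morphisms
above, the pull-back of $z$ along $(A',x')\to(A,x)$ is obtained by regarding
$M$ and $N$ as $A'$-modules and composing $v$ and $w$ with $\LL_{x'}\to\LL_x$.
By (L2), it remains to show that for each fixed $(A,x)$ the map
$$
\LL_x\otimes_A\LL_x\longrightarrow
\lim_{v:\LL_x\to M}\ \lim_{w:\LL_x\to N}\ M\otimes_AN
$$
is an equivalence. For this we apply the next lemma twice: to the inner limit
with $Q=M$, and to the outer limit with $Q=\LL_x$.

\begin{lem}\label{lyon}
Let $L$ and $Q$ be $A$-modules, and assume that $L[r]$ is connective for some
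$r\geq0$ (as is the case if $L$ is perfect). Then
$$
L\otimes_AQ\longrightarrow\lim_{L\to M}M\otimes_AQ
$$
is an equivalence, where the limit runs over connective $A$-modules $M$ under
$L$.
\end{lem}

\noindent\textit{Proof of the lemma.} Since $Q$ may be shifted, it is enough to
prove this after applying $|-|$. Let $K_r$ be the category of $A$-modules $M$
with $M[r]$ connective. Let $\mathcal{E}_r$ be the category of functors $\Phi$
from $K_r$ to spaces which send $0$ to a point and push-outs to pull-backs. The
push-out square defining $M[1]$ gives an equivalence
$\Phi(M)\simeq\Omega\Phi(M[1])$, natural in $M$ and $\Phi$, where $\Omega$
denotes the loop space. Hence the restriction $\mathcal{E}_r\to\mathcal{E}_0$
is an equivalence, with inverse $\Phi\mapsto\Omega^r\Phi(-[r])$.

The functors $h=\Map_A(L,-)$ and $q=|-\otimes_AQ|$ belong to $\mathcal{E}_r$,
and $L$ belongs to $K_r$. Our map is the Yoneda equivalence followed by
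restriction:
$$
q(L)\simeq\Nat_{K_r}(h,q)\simeq\Nat_{K_0}(h,q)=\lim_{L\to M}q(M).
$$
This proves the lemma, and with it the proposition. \hfill $\Box$ \\

Since $2$ is invertible, $\wedge^2$ is naturally the anti-invariant direct
summand of the tensor square. The equivalence $\phi$ commutes with the exchange
of factors, so it restricts to
$|C(F,\wedge^2\LL_F)[n]|\simeq\A^2(F,n)$. This is the map by which \cite{ptvv}
attaches a pairing to a form. By Proposition \ref{pforms}, the \emph{pairing
of} $\omega\in\A^2(F,n)$ is therefore the unique pairing $\beta$, up to
homotopy, such that
\begin{equation}\label{epair}
\omega(x)\simeq\beta_x(\tau_x,\tau_x)\quad\text{in }|\LL_A\otimes_A\LL_A[n]|,
\quad\text{naturally in }(A,x).
\end{equation}

\begin{df}\label{dsymp}
A closed $2$-form of degree $n$ on $F$ is an \emph{$n$-shifted symplectic
structure} if the pairing of its underlying form is adjoint to an equivalence
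$\Theta:\TT_F\to\LL_F[n]$.
\end{df}

For derived Artin stacks this is \cite[Definition 1.18]{ptvv}.

\section{The existence theorem}

We first recall the hypotheses on the source and compute the tangent complex of
the mapping stack. We then construct the closed form and identify its pairing.

\subsection{Orientations}

Write $X_A=X\times\Spec A$. The following notions are those of
\cite[Definitions 2.1 and 2.4]{ptvv}.

\begin{df}\label{dor}
A derived stack $X$ is \emph{$\OO$-compact} if, for every algebra $A$, the
structure sheaf of $X_A$ is compact among quasi-coherent complexes, and
$C(X_A,E)$ is a perfect $A$-module whenever $E$ is perfect.

An \emph{$\OO$-orientation of degree $d$} on such an $X$ is a map
$[X]:C(X,\OO)\to k[-d]$ with the following property. For every $A$ and every
perfect $E$ on $X_A$, the base change $[X]_A:C(X_A,\OO)\to A[-d]$ and the
evaluation pairing induce an equivalence
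\begin{equation}\label{edual}
C(X_A,E^\vee)\longrightarrow C(X_A,E)^\vee[-d].
\end{equation}
\end{df}

Fix such a pair $(X,[X])$. From now on $\lim_B$ denotes the limit over
$\Pt(X)$, whose objects we name by their algebra $B$. As $X_A$ is the colimit
of the $\Spec(A\otimes B)$, a quasi-coherent complex $E$ on $X_A$ is a
compatible family of $A\otimes B$-modules $E_B$, and $C(X_A,E)=\lim_BE_B$. For
every $A$-module $M$, the natural map
\begin{equation}\label{eproj}
C(X_A,E)\otimes_AM\longrightarrow C(X_A,E\otimes_AM)=\lim_B\,(E_B\otimes_AM)
\end{equation}
is an equivalence. Indeed, this holds for $M=A$, and both sides preserve
colimits in $M$ because $\OO_{X_A}$ is compact.

Taking $A=k$ and $E=\OO$, we obtain an integration map, natural in the complex
$V$:
$$
\int:\ \lim_B\,(V\otimes B)\simeq V\otimes C(X,\OO)
\xrightarrow{\ \mathrm{id}\otimes[X]\ }V[-d].
$$
For $V=A$ it is $[X]_A$. For an $A$-module $V$, the equivalence (\ref{eproj})
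identifies it with $\mathrm{id}_V\otimes_A[X]_A$.

\subsection{Mapping stacks}

Let $F$ have a perfect cotangent complex, and put $Y=\MAP(X,F)$. Then
$$
Y(A)=\Map(X_A,F)=\lim_BF(A\otimes B).
$$
So a point $y\in Y(A)$ is a compatible family $(y_B)$. Let $E(y)$ be the
pull-back of $\TT_F$ along the corresponding map $X_A\to F$. It is perfect, and
$E(y)_B=\TT_{y_B}$.

\begin{lem}\label{ltan}
The stack $Y$ has a perfect cotangent complex, with $\TT_y=C(X_A,E(y))$. For
$v\in|\TT_y\otimes_AM|$ we have $(y+v)_B=y_B+v_B$, where $v_B$ is the image of
$v$ in
$|\TT_{y_B}\otimes_AM|=|\TT_{y_B}\otimes_{A\otimes B}(M\otimes B)|$.
\end{lem}

\noindent\textbf{Proof.} We have
$(A\oplus M)\otimes B=(A\otimes B)\oplus(M\otimes B)$. By (\ref{etan}) for $F$
and by (\ref{eproj}), the space of lifts of $y$ to $Y(A\oplus M)$ is
$$
\lim_B|\TT_{y_B}\otimes_AM|\simeq|C(X_A,E(y))\otimes_AM|,
$$
naturally in $(A,y,M)$. The module $C(X_A,E(y))$ is perfect by hypothesis. Its
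formation commutes with base change along $A\to A'$, by (\ref{eproj}) with
$M=A'$. \hfill $\Box$ \\

We can now prove Theorem \ref{ti}, in a slightly more precise form.

\begin{thm}\label{tmain}
Let $X$ be $\OO$-compact with an $\OO$-orientation of degree $d$, let $F$ have
a perfect cotangent complex, and let $Y=\MAP(X,F)$. There is a map of spaces,
natural in $F$,
$$
\A^{2,cl}(F,n)\longrightarrow\A^{2,cl}(Y,n-d),\qquad\omega\mapsto\omega^X,
$$
which sends symplectic structures to symplectic structures.
\end{thm}

\noindent\textbf{Proof.} \emph{The closed form.} If $A$ and $B$ are cofibrant
algebras then so is $A\otimes B$. Passing to forms relative to $B$ is a
strictly functorial map of de Rham complexes
$$
\rho:\ \Omega^\bullet_{A\otimes B}\longrightarrow
\Omega^\bullet_{A\otimes B/B}=\Omega^\bullet_A\otimes B .
$$
Given $\omega\in\A^{2,cl}(F,n)$, consider the composite
$$
Y(A)=\lim_BF(A\otimes B)\xrightarrow{\,\omega\,}\lim_B|Z_m(A\otimes B)[n]|
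\xrightarrow{\,\rho\,}\lim_B|Z_m(A)\otimes B[n]|
\xrightarrow{\,\int\,}|Z_m(A)[n-d]|.
$$
Each arrow is natural in $A$ and $m$. By Definition \ref{dforms}, the composite
is a closed $2$-form $\omega^X$ of degree $n-d$ on $Y$. It depends naturally on
$(F,\omega)$.

\medskip

\noindent\emph{Its pairing.} From now on $\omega$ and $\omega^X$ stand for the
underlying forms. Let $\beta$ be the pairing of $\omega$. For $y\in Y(A)$ and
$E=E(y)$, define
$$
\gamma_y:\ C(X_A,E)\otimes_AC(X_A,E)\longrightarrow C(X_A,E\otimes_{\OO}E)
\xrightarrow{\ \beta\ }C(X_A,\OO)[n]\xrightarrow{\,[X]_A\,}A[n-d].
$$
This is natural in $(A,y)$, so by Lemma \ref{ltan} it defines a pairing
$\gamma$ on $\TT_Y$. Tensor the display with $V=M\otimes_AN$. The last arrow
becomes $\int$, so for tangent vectors $v$ and $w$ at $y$ with values in $M$
and $N$ we have
\begin{equation}\label{egamma}
\gamma_y(v,w)\simeq\int\big(\beta_{y_B}(v_B,w_B)\big)_B .
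\end{equation}

We claim that $\gamma$ is the pairing of $\omega^X$. On $1$-forms, $\rho$ is
the map $\rho_1:\LL_{A\otimes B}\to\LL_A\otimes B$ which classifies the
derivation $\mathrm{d}\otimes\mathrm{id}_B$. In other words,
$\delta_A\otimes B=(\mathrm{id},\rho_1)$. Lemma \ref{ltan} and the chain rule
(\ref{echain}) give equivalences of lifts of $y_B$
$$
y_B+(\tau_y)_B\;\simeq\;(\delta_A\otimes B)(y_B)\;\simeq\;
y_B+\rho_1\tau_{y_B},
$$
so that $(\tau_y)_B\simeq\rho_1\tau_{y_B}$. On $2$-forms, $\rho$ is the
restriction of $\rho_1\otimes\rho_1$ to $\wedge^2$. Moreover $\int$, being
natural, commutes with the inclusion of $\wedge^2_A\LL_A$ in
$\LL_A\otimes_A\LL_A$. Using (\ref{epair}) for $F$ and then (\ref{egamma}), we
find in $|\LL_A\otimes_A\LL_A[n-d]|$
\begin{align*}
\omega^X(y)=\int\big(\rho\,\omega(y_B)\big)_B
&\simeq\int\big(\beta_{y_B}(\rho_1\tau_{y_B},\rho_1\tau_{y_B})\big)_B\\
&\simeq\int\big(\beta_{y_B}((\tau_y)_B,(\tau_y)_B)\big)_B
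\;\simeq\;\gamma_y(\tau_y,\tau_y).
\end{align*}
These homotopies come from the natural equivalences (\ref{etan}),
(\ref{epair}) and (\ref{eproj}), and from identities between $\rho$, $\rho_1$
and $\delta$ which hold strictly for cofibrant $A$ and $B$. They are therefore
natural in $B$ under the integral sign, and natural in $(A,y)$. Thus $\gamma$
satisfies (\ref{epair}) for $\omega^X$, which proves the claim.

\medskip

\noindent\emph{Non-degeneracy.} By construction, $\gamma_y$ is adjoint to the
composite
$$
C(X_A,E)\xrightarrow{\ \Theta\ }C(X_A,E^\vee)[n]\longrightarrow
C(X_A,E)^\vee[n-d].
$$
The second arrow is a shift of the equivalence (\ref{edual}). If $\omega$ is
symplectic, the first arrow is an equivalence as well. Then
$\TT_Y\to\LL_Y[n-d]$ is an equivalence at every point $(A,y)$, and $\omega^X$
is symplectic. \hfill $\Box$ \\

\begin{rmk}\label{rsame}
The closed form $\omega^X$ is the form $\int_{[X]}\omega$ of \cite{ptvv}. That
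form is defined by pulling $\omega$ back to $X\times Y$ and applying a map
$\kappa$, followed by $\mathrm{id}\otimes[X]$. Over a point $y\in Y(A)$, the
pull-back is the family $(\omega(y_B))_B$. The map $\kappa$ is defined on such
points by the K\"unneth isomorphism and the projection $\Omega^\bullet_B\to B$,
whose composite is $\rho$, followed by the inverse of (\ref{eproj}). So the two
constructions consist of the same natural maps on each $Z_m$, and they agree in
the limit over $m$.
\end{rmk}

\section{Consequences}

We end with two consequences, neither of which was used above. \\

\noindent\textbf{$p$-Forms and smooth descent.} The proof of Proposition
\ref{pforms} applies unchanged to $p$ modules in place of two. Taking the
summand on which the symmetric group acts by the sign gives
$$
C(F,\wedge^p\LL_F)\simeq\lim_{(A,x)\in\Pt(F)}\wedge^p_A\LL_A ,
$$
which is the whole of \cite[Proposition 1.14]{ptvv}. Since
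$A\mapsto\wedge^p_A\LL_A$ is an \'etale sheaf, the right hand side turns
colimits of stacks into limits. The smooth descent statement
\cite[Lemma 1.15]{ptvv}, from which the comparison was originally deduced, is
thus a corollary of it. \\

\noindent\textbf{Moduli of bundles and of complexes.} By Remark \ref{rsame},
Theorem \ref{tmain} can replace \cite[Theorem 2.5]{ptvv} in its applications.
Take as inputs the $2$-shifted symplectic structures on $BG$, for $G$
reductive, and on the stack of perfect complexes, together with the
orientations of Calabi--Yau, de Rham, Dolbeault and Betti sources, all as
constructed in \cite{ptvv}. One recovers the symplectic moduli stacks of
\cite[Corollaries 2.6 and 2.13]{ptvv}. As in \cite{cs}, no representability
theorem for the mapping stack is needed to obtain the symplectic structure.

\begin{thebibliography}{PTVV}

\bibitem[AKSZ]{aksz} M. Alexandrov, M. Kontsevich, A. Schwarz, O. Zaboronsky,
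\emph{The geometry of the master equation and topological quantum field
theory}, Internat. J. Modern Phys. A \textbf{12} (1997), 1405--1429.

\bibitem[CHS]{chs} D. Calaque, R. Haugseng, C. Scheimbauer, \emph{The AKSZ
construction in derived algebraic geometry as an extended topological field
theory}, arXiv:2108.02473.

\bibitem[CS]{cs} D. Calaque, P. Safronov, \emph{Shifted cotangent bundles,
symplectic groupoids and deformation to the normal cone}, arXiv:2407.08622.

\bibitem[GR]{gr} V. Ginzburg, N. Rozenblyum, \emph{Gaiotto's Lagrangian
subvarieties via derived symplectic geometry}, arXiv:1703.08578.

\bibitem[Ko]{ko} A. Kock, \emph{Synthetic differential geometry}, second
edition, Cambridge University Press, 2006.

\bibitem[Lu1]{htt} J. Lurie, \emph{Higher topos theory}, Annals of Mathematics
Studies \textbf{170}, Princeton University Press, 2009.

\bibitem[Lu2]{ha} J. Lurie, \emph{Higher algebra}, 2017.

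\bibitem[Mo]{mo} L. Monier, \emph{A note on linear stacks}, arXiv:2103.06555.

\bibitem[PTVV]{ptvv} T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi,
\emph{Shifted symplectic structures}, Publ. Math. IH\'ES \textbf{117} (2013),
271--328; arXiv:1111.3209.

\bibitem[Pr]{pr} J. P. Pridham, \emph{Shifted bisymplectic and double Poisson
structures on non-commutative derived prestacks}, arXiv:2008.11698.

\bibitem[Ra]{ra} A. Raksit, \emph{Hochschild homology and the derived de Rham
complex revisited}, arXiv:2007.02576.

\bibitem[TV]{hag} B. To\"en, G. Vezzosi, \emph{Homotopical algebraic geometry
II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193}
(2008), no. 902.

\end{thebibliography}

\end{document}
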